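\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sln}{\mathrm{sl}}

\begin{document}

\title[Values of multilinear polynomials]{Values of multilinear polynomials on matrices of prime size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The L'vov--Kaplansky conjecture asserts that the image of a multilinear polynomial $f$ in $M_n(F)$ coincides with its linear span. Without any restriction on the degree of $f$, we show that the image is Zariski dense in its span if $n$ is a prime and $f$ has rational coefficients, and also if $F$ is an infinite field of characteristic $p$ and $n$ is a power of $p$. For arbitrary coefficients of characteristic $0$ and $n$ a prime power, the image of a noncentral $f$ has dimension at least $n^2-2$. These results yield the density version of Mesyan's conjecture for polynomials with rational coefficients, with an asymptotically optimal bound on $n$. We also prove the L'vov--Kaplansky conjecture itself for all central simple algebras of degree $2$ over an arbitrary field, and for sums of commutators with real coefficients evaluated on $M_3(\mathbb C)$.
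\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional central simple algebra over a field $F$, and let $[A,A]$ be the linear span of its commutators. Bre\v sar \cite{B} showed that an expression involving a linear map of $A$ can be forced to have a very special form merely by requiring that its values lie in $[A,A]$. Here we consider a question in the opposite direction: how much of $[A,A]$, or of $A$, is filled by the values of a multilinear expression? For a multilinear polynomial
$$f=\sum_{\sigma\in S_d}\lambda_\sigma x_{\sigma(1)}\cdots x_{\sigma(d)},\quad \lambda_\sigma\in F,$$
the span of the image $f(A)$ is one of $\{0\}$, $F1$, $[A,A]$, $A$ (see \cite{BK} and Lemma \ref{span}). We call $f$ {\em noncentral} on $A$ in the last two cases. The {\em L'vov--Kaplansky conjecture} \cite[Problem 1.98]{Dn} states that for $A=M_n(F)$ the image is equal to its span.

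The conjecture is known when the degree is small compared to $n$. It holds for $d=3$ over algebraically closed fields of characteristic $0$ \cite{V}, and it was recently proved for $F=\mathbb C$ and all $n$ exceeding a bound that depends on $d$ \cite{As}. Much less is known when $n$ is fixed and $d$ is arbitrary. The case $n=2$ was settled for quadratically closed fields by Kanel-Belov, Malev, and Rowen \cite{KMR1} and for $\mathbb R$ by Malev \cite{Ma1}, and partial results for $n=3$ are in \cite{KMR2}. For larger $n$, even the Zariski density of the image in its span has been open. The best general estimate we know of says that for $n\ge5$ the image of a noncentral polynomial has dimension at least $n^2-n+3$ \cite{KMR3}. We refer to \cite{BM} for a recent survey.

Our first main result, Theorem \ref{prime}, states that if $p$ is a prime, then the image in $M_p$ of every multilinear polynomial with rational coefficients is dense in its span. It may be compared with Borel's theorem on the dominance of word maps \cite{Bo}. In particular, the values of such a polynomial satisfy no identities, and no identities modulo commutators, other than those satisfied by the whole span. Our second main result, Theorem \ref{charp}, gives the same conclusion for all multilinear polynomials when $F$ has characteristic $p$ and $n$ is a power of $p$. For arbitrary coefficients of characteristic $0$ and $n$ a prime power, Theorem \ref{power} replaces the bound $n^2-n+3$ by $n^2-2$.

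These theorems have consequences for all sizes. Mesyan \cite{Me} conjectured that $f(M_n(F))$ contains $\sln_n(F)$ whenever $f\ne0$ and $n\ge d-1$, and it was suggested in \cite{FMS} that $n>d/2$ should suffice. Corollary \ref{mes} shows that for rational coefficients the image is dense in its span as soon as there is a prime $p$ with $d/2<p\le n$. This covers Mesyan's range, and also all $n\ge(\frac12+o(1))d$.

The proofs use the $\mathbb Z_n$-grading of $M_n(F)$ by cyclic diagonals, as do \cite{KMR2,KMR3,GM,V}. The new ingredient is reduction modulo $p$. In characteristic $p$ the cyclic shift acts on the diagonal matrices as a single unipotent Jordan block, and this allows an induction on dimension which has no counterpart in characteristic $0$.

In Section \ref{s4} we pass from density to equality. Theorem \ref{two}, the third main result, proves the conjecture for $n=2$ over every field, and in fact for every quaternion algebra; the real quaternions were treated in \cite{Ma2}. Theorem \ref{three} proves it for $n=3$, $F=\mathbb C$, and polynomials with real coefficients whose values have trace zero. We stress that the full conjecture remains open for every $n\ge 3$.

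\section{Multilinear maps}\label{s2}

Throughout this section, $\varphi:V_1\times\dots\times V_d\to W$ is a multilinear map between finite-dimensional spaces over a field $F$. By the {\em span} of $\varphi$ we mean the span of its image. Let $X(\varphi)$ be the Zariski closure of the image after extending scalars to the algebraic closure. This variety is irreducible, and its dimension is the maximal number of algebraically independent coordinate functions of $\varphi$. We say that $\varphi$ is {\em dense} if $X(\varphi)$ is a linear space. For infinite $F$, this means that the image of $\varphi$ is Zariski dense in its span.

We begin with an elementary observation. The {\em distance} between two $d$-tuples is the number of positions in which they differ.

\begin{lemma}\label{pair}
Let $B_i\subseteq V_i$, and divide the tuples in $B_1\times\dots\times B_d$ at which $\varphi$ does not vanish into two nonempty classes. If $a$ and $b$ belong to different classes and are at the least possible distance, then the image of $\varphi$ contains $F\varphi(a)+F\varphi(b)$.
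\end{lemma}

\begin{proof}
A tuple $c\ne a,b$ with all $c_i\in\{a_i,b_i\}$ is closer to both $a$ and $b$ than they are to each other, so $\varphi(c)=0$. Choose $r$ with $a_r\neq b_r$. Set $x_r=\alpha a_r+\beta b_r$, set $x_i=a_i+b_i$ at the other positions where $a$ and $b$ differ, and set $x_i=a_i$ elsewhere. Then $\varphi(x)=\alpha\varphi(a)+\beta\varphi(b)$.
\end{proof}

Taking $B_i=V_i$, and letting one class consist of the tuples whose values lie on a given line, we obtain the following (compare \cite{KMR1}).

\begin{corollary}\label{plane}
If the span of $\varphi$ has dimension at most $2$, then it is equal to the image of $\varphi$.
\end{corollary}

Now suppose that an invertible operator, always denoted by $\rho$, acts on each of $V_1,\dots,V_d,W$. We call $\varphi$ {\em equivariant} if $\varphi(\rho x_1,\dots,\rho x_d)=\rho\varphi(x_1,\dots,x_d)$, and we write $\delta=\rho-1$. The next lemma is the basis of the paper.

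\begin{lemma}\label{uni}
Let $\rho$ be unipotent on $V_1,\dots,V_d,W$, with a single Jordan block on $W$. Then every equivariant multilinear map $\varphi$ is dense.
\end{lemma}

\begin{proof}
We may assume that $F$ is algebraically closed. The only invariant subspaces of $W$ are the $\delta^jW$. As the span of $\varphi$ is invariant, we may assume that it is $W$. We use induction on $\dim W$, the case $\dim W\le1$ being clear.

Replace the $V_i$ by invariant subspaces of the least total dimension on which $\varphi$ still spans $W$. Let $\varphi_i$ be the restriction of $\varphi$ to $V_1\times\dots\times\delta V_i\times\dots\times V_d$. Since $\delta V_i\ne V_i$, the span of $\varphi_i$ lies in $\delta W$. Take $x$ with $\varphi(x)\notin\delta W$. Then $\delta\varphi(x)\notin\delta^2W$, and
$$\delta\varphi(x)=\sum_{i=1}^d\varphi(x_1,\dots,x_{i-1},\delta x_i,\rho x_{i+1},\dots,\rho x_d).$$
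Hence some $\varphi_i$ has a value outside $\delta^2W$, and therefore spans $\delta W$. By induction, $X(\varphi)$ contains the hyperplane $\delta W$. Being irreducible and different from this hyperplane, $X(\varphi)$ is equal to $W$.
\end{proof}

To apply this in characteristic $0$, let $O$ be a valuation ring with fraction field $F$ and residue field $k$. A bar will denote reduction modulo its maximal ideal. If $\varphi$ is a multilinear map between free $O$-modules of finite rank, then
\begin{equation}\label{red}
\dim X(\varphi)\ge\dim X(\overline\varphi).
\end{equation}
Indeed, a nonzero polynomial relation over $F$ between some coordinates of $\varphi$ can be scaled so that its coefficients lie in $O$ and one of them is $1$. It then reduces to a nonzero relation between the same coordinates of $\overline\varphi$.

\begin{lemma}\label{cyc}
Let $p$ be a prime, and let $F$ be a field of characteristic $0$ having a discrete valuation with uniformizer $p$. Suppose that $\rho^p=1$ on $V_1,\dots,V_d$, and let $\rho$ act on $W=F^p$ by cyclically permuting the coordinates. Then every equivariant multilinear map $\varphi$ is dense.
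\end{lemma}

\begin{proof}
Let $O$ be the valuation ring, $k=O/pO$, and $R=O[\rho]\cong O[x]/(x^p-1)$. Let $\zeta$ be a primitive $p$th root of unity. The cyclotomic polynomial $\Phi_p(x+1)$ is Eisenstein over $O$. Hence $O[\zeta]$ is a discrete valuation ring with uniformizer $\zeta-1$, and $\rho$ acts on $O[\zeta]/pO[\zeta]$ as a single Jordan block of size $p-1$. Write $W=F\oplus F(\zeta)$ and, accordingly, $\varphi=(t,\psi)$. If $\psi=0$ there is nothing to prove, so let $\psi\ne0$.

Let $L_i\subseteq V_i$ be any finitely generated $R$-submodules such that $\psi$ does not vanish on $L_1\times\dots\times L_d$. The $O$-module $\Lambda$ spanned by the values of $\psi$ on this set is a nonzero finitely generated $O[\zeta]$-submodule of $F(\zeta)$. It is therefore free of rank one over $O[\zeta]$. Consequently,
$$\overline\psi:\overline L_1\times\dots\times\overline L_d\to\overline\Lambda$$
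spans a single Jordan block of size $p-1$. The operator $\rho$ is unipotent on each $\overline L_i=L_i/pL_i$, since $\delta^p=0$ there. By Lemma \ref{uni} and \eqref{red}, $\psi$ is dense. This proves the lemma if $t=0$.

Assume that $t\ne0$. We may multiply $t$ by any nonzero scalar, and we will choose the $L_i$ more carefully. Start with $\rho$-invariant $O$-lattices $M_i$ in $V_i$, and scale $t$ so that its values on them generate $O$. Choose invariant subspaces $N_i\subseteq\overline M_i$ of the least total dimension on which $\overline t\ne0$. Pick $e_i\in M_i$ whose reductions lie in $N_i$ and such that $t(e)$ is a unit, where $e=(e_1,\dots,e_d)$. As $e_i+pM_i$ is Zariski dense in $V_i$, we can arrange that $\psi(e)\ne0$. We may assume that $t(e)=1$. Put $L_i=Re_i$ and define $\Lambda$ as above. By the minimality of the $N_i$, the form $\overline t$ vanishes on each of the sets
$$\Pi_i=\overline L_1\times\dots\times\delta\overline L_i\times\dots\times\overline L_d.$$
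Let $\tau$ be a nonzero functional on $\overline\Lambda$ with kernel $\delta\overline\Lambda$. We distinguish two cases.

\smallskip
{\bf Case 1: $\tau\overline\psi$ does not vanish on some $\Pi_i$.} Then $\overline\psi$ spans $\overline\Lambda$ on $\Pi_i$. By Lemma \ref{uni}, the closure of the image of $(\overline t,\overline\psi)$ contains the hyperplane $0\oplus\overline\Lambda$. Since $\overline t\neq0$, this closure has dimension $p$. By \eqref{red}, so does $X(\varphi)$.

\smallskip
{\bf Case 2: $\tau\overline\psi$ vanishes on every $\Pi_i$.} We have $\overline L_i=k\overline e_i+\delta\overline L_i$, so both $\overline t$ and $\tau\overline\psi$ are determined by their values at $\overline e$. As $\tau\overline\psi\neq0$, the element $\psi(e)$ generates $\Lambda$ over $R$, and after scaling $\tau$ we have $\tau\overline\psi=\overline t$. Take $x\in L_1\times\dots\times L_d$ and write $\psi(x)=r\psi(e)$ with $r\in R$. Then $\varphi(x)-r\varphi(e)=(a,0)$, and $\tau\overline\psi=\overline t$ shows that $a\in pO$. Since $(p,0)=\Phi_p(\rho)\varphi(e)$, it follows that $\varphi(x)\in R\varphi(e)$. Both components of $\varphi(e)$ are nonzero, so $R\varphi(e)\cong R$. Its reduction is a single Jordan block of size $p$, and it is spanned by the reduced values of $\varphi$. Lemma \ref{uni} and \eqref{red} again give $\dim X(\varphi)=p$.
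\end{proof}

The following example shows that assumptions of this kind are needed in both lemmas.

\begin{example}\label{ex}
The map $(x,y)\mapsto x\otimes y$ from $F^2\times F^2$ to $F^2\otimes F^2$ is not dense. It is equivariant if $\rho$ is a unipotent Jordan block on both factors, and then $\rho$ has two blocks on the target. It is also equivariant if $\zeta\in F$ is a primitive fifth root of unity and $\rho$ has eigenvalues $1,\zeta$ on the first factor and $\zeta,\zeta^3$ on the second. The target then embeds in the permutation module $F^5$, so Lemma \ref{cyc} fails over $\mathbb Q(\zeta)$. Finally, the multiplication map $\mathbb Q(\zeta_3)\times\mathbb Q(\zeta_5)\to\mathbb Q(\zeta_{15})$ shows that Lemma \ref{cyc} fails over $\mathbb Q$ if $p$ is replaced by $15$.
\end{example}

\section{Matrices of prime and prime power size}\label{s3}

Let $f$ be a multilinear polynomial of degree $d$ over $F$, and let $n\ge2$. We write $L$ for the span of $f(M_n(F))$, and $X_n$ for the variety $X(\varphi)$ of the map $\varphi$ induced by $f$ on $M_n(F)$. The first lemma is well known. We state it in a form that survives reduction modulo $p$.

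\begin{lemma}\label{span}
Let $U$ be a subspace of $M_n(F)$ that is spanned by diagonal matrices and matrix units, is invariant under conjugation by permutation matrices, and satisfies $[M_n(F),U]\subseteq U$. Then $U\subseteq F1$ or $U\supseteq\sln_n(F)$. In particular, this holds for $U=L$.
\end{lemma}

\begin{proof}
If $U$ contains a nonscalar diagonal matrix $h$, then some $[h,e_{ij}]$ is a nonzero multiple of $e_{ij}$. Thus, if $U\not\subseteq F1$, then $U$ contains one, and hence all, of the $e_{ij}$ with $i\ne j$. It then also contains $[e_{ij},e_{ji}]=e_{ii}-e_{jj}$. As for $L$, a value of $f$ at matrix units is diagonal or a multiple of a matrix unit, and $L$ is invariant under automorphisms and derivations.
\end{proof}

For $j\in\mathbb Z_n$, let $A_j$ be the span of the matrix units $e_{i,i+j}$, with indices taken modulo $n$. This is a $\mathbb Z_n$-grading of $M_n(F)$. We write $\Delta=A_0$ for the diagonal matrices and $\Delta_0=\Delta\cap\sln_n(F)$. The restriction of $f$ to $A_{j_1}\times\dots\times A_{j_d}$ will be called a {\em piece} of $f$ of {\em weight} $j=j_1+\dots+j_d$. Its values lie in $A_j$, and $L\cap A_j$ is the sum of the spans of the pieces of weight $j$.

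Let $\rho$ be conjugation by the permutation matrix $\sum_ie_{i,i+1}$. It preserves every $A_j$ and permutes its matrix units cyclically. Hence every piece is equivariant.

\begin{theorem}\label{charp}
Let $F$ be an infinite field of characteristic $p$, and let $n$ be a power of $p$. Then the image in $M_n(F)$ of every multilinear polynomial is Zariski dense in its span.
\end{theorem}

\begin{proof}
The case $n=2$ is contained in Theorem \ref{two} below, so let $n\ge3$. By Lemma \ref{span} we may assume that $L$ is $\sln_n(F)$ or $M_n(F)$. Since $\delta^n=\rho^n-1=0$, the operator $\rho$ is unipotent, and it has a single Jordan block on $\Delta$. The invariant subspaces of $\Delta$ thus form a chain. Therefore one piece of weight $0$ already spans $L\cap\Delta$. By Lemma \ref{uni}, $X_n$ contains $L\cap\Delta$. Over the algebraic closure, $L$ contains matrices with $n$ distinct eigenvalues. These form a dense subset of $L$, and each of them is conjugate to an element of $L\cap\Delta$. As $X_n$ is invariant under conjugation, the theorem follows.
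\end{proof}

We now come to characteristic $0$.

\begin{theorem}\label{prime}
Let $p$ be a prime, and let $f$ be a multilinear polynomial with rational coefficients. Then, for every field $K$ of characteristic $0$, the set $f(M_p(K))$ is Zariski dense in its span. The same holds if the coefficients lie in a subfield of $K$ having a discrete valuation with uniformizer $p$.
\end{theorem}

\begin{proof}
Density is unaffected by extension of scalars, so we may work over a field $F$ as in Lemma \ref{cyc}. We may assume that $f$ is noncentral. Then some piece of weight $0$ has a nonscalar value. Its span is an invariant subspace of $\Delta=F1\oplus\Delta_0$, and $\Delta_0\cong F(\zeta)$ is irreducible. So this span contains $\Delta_0$. By Lemma \ref{cyc}, $X_p$ contains $\Delta_0$, and hence contains $\sln_p$. Being irreducible, $X_p$ is either $\sln_p$ or $M_p$.
\end{proof}

\begin{corollary}\label{lie}
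Let $p$ be a prime, and let $f$ be a multilinear polynomial with rational coefficients. Every element of the span of $f(M_p(\mathbb C))$ is a sum of two values of $f$. If $f$ is a Lie polynomial that is not an identity of $\sln_p(\mathbb C)$, then it induces a dominant map $\sln_p(\mathbb C)^d\to\sln_p(\mathbb C)$.
\end{corollary}

\begin{proof}
The image contains a nonempty Zariski open subset $U$ of its span, and $U$ meets $a-U$ for every $a$ in the span. A multilinear Lie polynomial of degree at least $2$ has values of trace zero, which depend only on the trace zero parts of its arguments.
\end{proof}

Dominance was previously known for Lie polynomials that are not identities of $\sln_2$ \cite{BGKP}.

To treat other coefficients and other sizes, we introduce the closure $Y_n$ of the set of characteristic polynomials of elements of $X_n$. It is an irreducible variety.

\begin{lemma}\label{up}
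Let ${\rm char}(F)=0$, and let $f$ be noncentral on $M_n(F)$. Then $\dim X_n=n^2-n+\dim Y_n$. Moreover, the codimension of $X_{n+1}$ in $M_{n+1}$ does not exceed the codimension of $X_n$ in $M_n$.
\end{lemma}

\begin{proof}
Some piece of weight $1$ is nonzero. By equivariance, all of its $n$ coordinate functions are nonzero. Hence $f$ has a value in $A_1$ with $n$ nonzero entries, whose characteristic polynomial is $x^n-c$ with $c\ne0$. Matrices with distinct eigenvalues therefore form a dense open subset of $X_n$. On this subset, the fibers of $X_n\to Y_n$ are conjugacy classes of dimension $n^2-n$. This proves the formula.

Evaluating $f$ on a corner of $M_{n+1}$, we see that $f$ is noncentral on $M_{n+1}$ and that $Y_{n+1}$ contains $x\chi(x)$ for every $\chi\in Y_n$. By the first paragraph, $f$ also has an invertible value in $M_{n+1}$. Thus $\dim Y_{n+1}\ge\dim Y_n+1$, which is the second assertion.
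\end{proof}

Recall that over any field, a nonzero multilinear polynomial of degree $d<2n$ is noncentral on $M_n$. For $d\geq2$ this is seen by substituting $e_{11},e_{12},e_{22},e_{23},\dots$ along a monomial that occurs in it.

\begin{theorem}\label{power}
Let ${\rm char}(F)=0$, let $q\le n$ be a prime power, and let $f$ be a multilinear polynomial of degree $d$ that is noncentral on $M_q(F)$. Then $\dim X_n\ge n^2-2$. If $d<2q$, then $\dim X_n\ge n^2-1$.
\end{theorem}

\begin{proof}
By Lemma \ref{up}, we may assume that $n=q$ is a power of a prime $p$. Extend the $p$-adic valuation of $\mathbb Q$ to $F$. Let $O$ be the valuation ring and $k$ the residue field. Only finitely many diagonal matrices have a given characteristic polynomial. So, by Lemma \ref{up}, it suffices to find a piece $\varphi$ of weight $0$ with $\dim X(\varphi)\ge n-2$, respectively $\dim X(\varphi)\ge n-1$.

Let $g$ be the map induced by $f$, followed by the projection onto $M_n(F)/F1$. It is nonzero. After multiplying by a scalar, we may assume that $g$ maps $M_n(O)^d$ to $M_n(O)/O1$ and that $\overline g\ne0$. The preimage in $M_n(k)$ of the span of $\overline g$ satisfies the hypotheses of Lemma \ref{span}, since the properties that were used for $L$ pass to the reduction. Hence this preimage contains $\sln_n(k)$. It follows that the pieces of $\overline g$ of weight $0$ together span a space containing $\Delta_0/k1$, which has dimension $n-2$. Now $\rho$ is a single unipotent Jordan block on $\Delta/k1$, so one of these pieces has a span of dimension at least $n-2$. Lemma \ref{uni} and \eqref{red} give the required piece of $f$.

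If $d<2n$, scale $f$ so that its coefficients lie in $O$ and one of them is $1$. Then $\overline f$ is noncentral on $M_n(k)$, so one of its pieces has a span containing $\Delta_0$. The same argument now gives dimension at least $n-1$.
\end{proof}

\begin{corollary}\label{mes}
Let ${\rm char}(F)=0$, and let $f$ be a nonzero multilinear polynomial of degree $d$.
\begin{enumerate}
\item[{\rm (a)}] If $f$ is a sum of commutators and there is a prime power $q$ with $d/2<q\le n$, then $f(M_n(F))$ is dense in $\sln_n(F)$.
\item[{\rm (b)}] If $f$ has rational coefficients, is not a sum of commutators, and there is a prime $p$ with $d/2<p\le n$, then $f(M_n(F))$ is dense in $M_n(F)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate from Theorem \ref{power}. For (b), rotate the monomials to write $f$ as $x_dh(x_1,\dots,x_{d-1})$ plus a sum of commutators. Then $h\ne0$, so $h$ is not an identity of $M_p(F)$, and hence $f$ has a value of nonzero trace on $M_p(F)$. Theorem \ref{prime} gives $X_p=M_p$, and Lemma \ref{up} gives $X_n=M_n$.
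\end{proof}

By Bertrand's postulate, such a prime exists whenever $n\ge\max\{2,d-1\}$. By the prime number theorem, it exists whenever $n\ge(\frac12+o(1))d$. The constant $\frac12$ cannot be lowered, in view of the Amitsur--Levitzki theorem.

\section{Algebras of degree two and three}\label{s4}

In small dimensions, Lemma \ref{pair} gives equality instead of density. For $A=M_2(F)$ with $F$ arbitrary, it was shown in \cite{Ma1} that the image of a noncentral polynomial contains the trace zero matrices. The remaining matrices are the main point of the next theorem.

\begin{theorem}\label{two}
Let $A$ be a central simple algebra of degree $2$ over an arbitrary field $F$, and let $f$ be a multilinear polynomial. Then $f(A)$ is one of $\{0\}$, $F1$, $[A,A]$, $A$.
\end{theorem}

\begin{proof}
By Lemma \ref{span} and extension of scalars, the span $L$ of $f(A)$ is one of these four spaces. We may assume that $L\supseteq[A,A]$. Let $\tr$ be the reduced trace. If $E\subseteq A$ is an \'etale quadratic subalgebra and $E^\perp$ is its orthogonal complement for the form $\tr(xy)$, then $A=E\oplus E^\perp$ is a $\mathbb Z_2$-grading. Over the algebraic closure it becomes the grading of Section \ref{s3}, and we define pieces as we did there.

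\smallskip
{\bf Step 1: noncentral elements of trace zero.} Some piece of weight $1$ is nonzero. After extension of scalars, its span is invariant under conjugation by diagonal matrices and under $\rho$, so this span is all of $E^\perp$. By Corollary \ref{plane}, $E^\perp\subseteq f(A)$.

Every noncentral $x$ of trace zero lies in $E^\perp$ for some $E=F[u]$. If ${\rm char}(F)\ne2$, take for $u$ an invertible element of trace zero that is orthogonal to $x$. If ${\rm char}(F)=2$, take any $u$ with $\tr(u)=1$ and $\tr(xu)=0$. Hence $x\in f(A)$. This finishes the proof when ${\rm char}(F)\neq 2$ and $L=[A,A]$.

\smallskip
{\bf Step 2: characteristic $2$.} If $L=[A,A]$, then $L\cap E=F1$. So some piece of weight $0$ has a nonzero scalar value, and we are done. If $L=A$, then some piece of weight $0$ has a value $e\in E$ with $\tr(e)\ne0$. Conjugating by an invertible element of $E^\perp$, we see that $e+\tr(e)$ is a value of the same piece. This piece thus spans $E$, and $E\subseteq f(A)$ by Corollary \ref{plane}. Since every element of nonzero trace generates an \'etale quadratic subalgebra, $f(A)=A$.

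\smallskip
{\bf Step 3: semisimple elements.} From now on, ${\rm char}(F)\ne2$ and $L=A$. For $\alpha,\beta\in F^\times$, let $Q$ be the quaternion algebra with basis $1,\mathbf i,\mathbf j,\mathbf k=\mathbf{ij}$, where $\mathbf i^2=\alpha$ and $\mathbf j^2=\beta$. Index this basis as $q_0,q_1,q_2,q_3$ by the Klein four-group $\Gamma=\{0,1,2,3\}$. For $v\in\Gamma^d$, write $q_v=(q_{v_1},\dots,q_{v_d})$ and $|v|=v_1+\dots+v_d$. Then
$$f(q_v)=c(v)\,q_{v_1}\cdots q_{v_d}\in Fq_{|v|},$$
where $c(v)=\sum_\sigma\pm\lambda_\sigma$ and the signs depend only on which of the $q_{v_r}$ anticommute. Hence $c(v)$ is independent of $\alpha$ and $\beta$, and it is invariant under the automorphisms of $\Gamma$. Call $v$ {\em supported} if $c(v)\neq0$.

Since $L=A$, there are supported tuples $a,b$ with $|a|=0$ and $|b|\ne0$. Choose them at the least possible distance $m$. Applying an automorphism of $\Gamma$, we may assume that $|b|=2$. By Lemma \ref{pair}, $F1+F\mathbf j\subseteq f(Q)$ for all $\alpha$ and $\beta$. Any invertible element of $A$ of trace zero can serve as $\mathbf j$. It therefore only remains to consider the elements $\lambda+\nu$ with $\lambda\in F^\times$, $\nu\ne0$, and $\nu^2=0$. They occur only for $A=M_2(F)$, where they form a single orbit under conjugation and scaling. So it is enough to find one of them in $f(M_2(F))$.

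\smallskip
{\bf Step 4: the elements $\lambda+\nu$.} Apply the derivation $[\mathbf i,\cdot]$ to $f(q_b)\in F^\times\mathbf j$. The result is nonzero, so there is a position $l$ such that the tuple $b'$, obtained from $b$ by adding $1$ in position $l$, is supported. Note that $|b'|=3$. Replacing $q_{b_l}$ by $q_{b_l}\mathbf i$ in $f(q_b)$ gives $\kappa f(q_b)\mathbf i$, where $\kappa=\pm c(b')/c(b)\neq0$ is independent of $\alpha$ and $\beta$. Let $S=\{s\,|\,a_s\ne b_s\}$. We claim that there are $r,r'\in F$, independent of $\alpha$ and $\beta$, such that for every $\xi\in F$ the set $f(Q)$ contains an element
\begin{equation}\label{val}
\lambda+f(q_b)z,\quad\mbox{where $\lambda\in F^\times$ and $z=1+\xi(r+\kappa\mathbf i+r'\mathbf k)$.}
\end{equation}

Suppose first that $l\in S$. Then $b'_l\ne a_l$ by the minimality of $m$. Set $x_l=q_{a_l}+q_{b_l}(1+\xi\mathbf i)$, set $x_s=q_{a_s}+q_{b_s}$ for the other $s\in S$, and set $x_s=q_{a_s}$ for $s\notin S$. Consider a supported tuple $v$ occurring in the expansion of $f(x)$. If $|v|\ne0$, then $v$ differs from $a$ throughout $S$, so it is $b$ or $b'$. If $|v|=0$, then $v$ differs from both $b$ and $b'$ throughout $S$, so it is $a$. This gives \eqref{val} with $r=r'=0$.

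Suppose now that $l\notin S$. Set $x_l=q_{b_l}(1+\xi\mathbf i)$, set $x_s=y_sq_{a_s}+q_{b_s}$ with $y_s\in F^\times$ for $s\in S$, and set $x_s=q_{a_s}$ at the other positions. The only supported tuples in the expansion that have $b_l$ in position $l$ are $a$ and $b$. Every other tuple $v$ in the expansion arises from $b'$ by replacing $b_s$ with $a_s$ for all $s$ in a subset $T\subseteq S$. Its distance from $b'$ is $|T|$, and its distance from $a$ is $m-|T|+1$. Assume that $v$ is supported. If $|v|=0$, then $T=S$ by minimality; but in that case $|v|=1$, a contradiction. So $|v|\ne0$, and minimality gives $|T|\le1$. If $T=\emptyset$, then $v=b'$. If $T=\{s\}$, then $|v|\in\{1,2\}$, and we can choose $y_s$ so that the corresponding term is $\xi f(q_b)$ when $|v|=2$ and $\xi f(q_b)\mathbf k$ when $|v|=1$. This gives \eqref{val}, with $r$ and $r'$ the numbers of tuples of these two kinds. The claim is proved.

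The reduced norm of $z$ is $(1+\xi r)^2-\alpha\xi^2(\kappa^2-\beta r'^2)$. As $|F|\ge3$, we can choose $\xi\ne0$ with $1+\xi r\ne0$, and $\beta\neq0$ with $\kappa^2\ne\beta r'^2$. We then choose $\alpha\ne0$ so that this norm vanishes. Now $\nu=f(q_b)z$ is nonzero and has trace and norm zero, so $\nu^2=0$. In particular, $Q\cong M_2(F)$, and \eqref{val} is the desired value.
\end{proof}

We turn to $n=3$ over an algebraically closed field. For a nonzero polynomial with values in $\sln_3$, the results of \cite{KMR2} leave open two possibilities: the cube of the polynomial may be central, or its image may miss the diagonalizable matrices with a double eigenvalue. We exclude both under a condition on the coefficients. The part of the proof that deals with nonderogatory matrices reproves a statement from \cite{KMR2} in the form needed here.

\begin{theorem}\label{three}
Let $K$ be an algebraically closed field with ${\rm char}(K)\ne3$, and let $F$ be a subfield containing no primitive cube root of unity, for example $K=\mathbb C$ and $F=\mathbb R$. If a multilinear polynomial $f$ over $F$ is noncentral on $M_3(K)$, then $f(M_3(K))+K1=M_3(K)$. In particular, if all values of $f$ have trace zero, then $f(M_3(K))=\sln_3(K)$.
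\end{theorem}

\begin{proof}
We must show that the map $g=f-\frac13\tr(f)1$ is onto $\sln_3(K)$. Some piece of $g$ of weight $0$ is nonzero. Over $F$, the plane $\Delta_0$ has no $\rho$-invariant line, so this piece spans $\Delta_0$. The same is then true over $K$, and by Corollary \ref{plane} all diagonalizable matrices in $\sln_3(K)$ are values of $g$. Evaluation at matrix units shows that $e_{12}$ is a value too. It remains to obtain the nonderogatory matrices.

Write the characteristic polynomial of $g$ as $x^3+P_2x-P_3$. Here $P_2$ is a nonzero polynomial of degree $2$ in each argument of $g$. Take a nonzero piece of weight $1$, with domain $\Pi$, and write it as $G_1e_{12}+G_2e_{23}+G_3e_{31}$. The $G_i$ are multilinear and are permuted cyclically by $\rho$. They are not proportional, since they transform by different characters under conjugation by diagonal matrices. Hence $G_3$ has a prime factor $\pi$ whose three images under the powers of $\rho$ are pairwise nonassociate. These three polynomials involve the same arguments. Therefore no two of them divide the multilinear polynomial $G_3$, and so $\pi$ divides neither $G_1$ nor $G_2$.

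Let $H$ be a common prime factor of $P_2$ and $P_3$. Since $GL_3(K)$ is connected, $H$ is invariant under conjugation up to a scalar. Its restriction to $\Pi$ is nonzero because it divides $G_1G_2G_3$. If this restriction were divisible by $\pi$, it would be divisible by all three images of $\pi$. It would then have degree at least $3$ in some argument, which is impossible. We can therefore choose $w\in\Pi$ at which $\pi$ vanishes, while $G_1$, $G_2$, and all such $H$ do not. Then $g(w)$ is nilpotent of rank $2$. Moreover, $w$ has an open neighborhood $\Omega$ in $M_3(K)^d$ on which $g$ is nonderogatory and in which the set $P_2=P_3=0$ has codimension $2$.

Let $(u,v)\in K^2$ be nonzero. The set $\{(c^2u,c^3v)\,|\,c\in K\}$ is the zero set of a single polynomial $h$, namely $v^2X^3-u^3Y^2$ if $uv\ne0$, and $X$ or $Y$ otherwise. The function $h(P_2,P_3)$ vanishes at $w$, so its zero set in $\Omega$ has codimension at most $1$. This set therefore contains a point at which $(P_2,P_3)\ne(0,0)$. After scaling one argument, we obtain a nonderogatory value of $g$ with characteristic polynomial $x^3+ux-v$. Nonderogatory matrices with the same characteristic polynomial are conjugate, so the proof is complete.
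\end{proof}

Example \ref{ex} shows that the argument with a single piece cannot by itself remove the assumptions on the coefficients in Theorems \ref{prime} and \ref{three}, or the assumption that the size is a prime in Theorem \ref{prime}. We know of no polynomial for which the conclusions fail without these assumptions.

\end{document}
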